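\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\scrA}{\mathcal{A}}
\newcommand{\ident}{\mathbf{1}}
\newcommand{\mypara}[1]{\subsubsection*{#1}}

\begin{document}

\title{Embedding loop quantum cosmology without isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To regard loop quantum cosmology (LQC) as a sector of loop quantum gravity (LQG), one needs a map between their states which respects their operators. For LQG based on piecewise analytic paths, Engle constructed such an embedding for the flat isotropic model and showed that it intertwines holonomies. His construction rests on a decomposition of the restricted holonomy algebra which fails for Bianchi I. Here we construct explicit embeddings of the standard state spaces of the diagonal Bianchi models, the Kantowski--Sachs model, and the isotropic models of any curvature. They intertwine the holonomies along all piecewise analytic paths, and their images satisfy the operator equations expressing the symmetry of the connection. On a domain containing all normalizable states they also intertwine the spatially averaged \textit{fluxes} of LQG with the triad operators of LQC. The embeddings are labelled by a direction in the space of symmetric connections. In the isotropic models there is no freedom, and we prove the embedding unique. For Bianchi I we prove that exactly one embedding with these properties is covariant under uniform dilations and cyclic permutations of the axes, and that none is in addition covariant under anisotropic dilations.
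\end{abstract}

\section{Introduction}

Loop quantum cosmology (LQC) \cite{abl, as} is obtained by reducing general relativity to finitely many degrees of freedom and then quantizing with the methods of loop quantum gravity (LQG) \cite{al}. Its results bear on the full theory to the extent that its states and operators can be found inside LQG. Bojowald and Kastrup \cite{bkastrup} proposed to realize the states as distributions supported on symmetric connections. The difficulty is that states of LQC are almost periodic functions of the connection, while holonomies along general paths are not \cite{bf}. For this reason the embeddings of \cite{engle2007} were restricted to piecewise linear paths.

For the flat isotropic model, Engle \cite{engle2013} removed this restriction. He used Fleischhack's theorem that a holonomy of an isotropic connection is the sum of an almost periodic function and a function vanishing at infinity \cite{fleischhack}. (See also \cite{bk}, where this is stated for one-dimensional affine families of connections.) Discarding the second summand is multiplicative, and the adjoint of this operation embeds standard LQC into standard LQG and intertwines all holonomies. The measure on Fleischhack's configuration space which leads to standard LQC was later shown to be singled out by dilation invariance \cite{eh}.

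This leaves out the anisotropic models, and it does not treat the fluxes. For Bianchi I, Fleischhack's decomposition is false, as we show below, and the prescription of \cite{engle2013} would assign the zero operator to the holonomy along a diagonal of the fiducial cell. Holonomies which are not almost periodic are also a known obstacle in the Bianchi II and $k=-1$ models \cite{as, awII, szulc}. Other approaches connect Bianchi models with a gauge fixed version of the full theory \cite{bodendorfer}, or with states on cubical graphs \cite{ac, bmp}. As for momenta, Bojowald and collaborators observed that single fluxes do not preserve symmetric states and should be averaged, and they carried this out for lattice models and for the reduction of anisotropic to isotropic LQC \cite{bojreview, bojinhom, bhm}. To our knowledge, neither an embedding of standard anisotropic LQC which intertwines all holonomies, nor an intertwining theorem for fluxes, has been available for LQG with arbitrary piecewise analytic graphs.

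The present paper provides both. Instead of asking for the behavior of a holonomy at infinity in all directions at once, we follow it to infinity along a family of \textit{parallel lines}, whose common direction $u$ is a symmetric cotriad. On each line the holonomy is asymptotically periodic. The essential point is that the asymptotic forms on the different lines fit together into one almost periodic function of \textit{all} the connection components. This leads to the following results.
\begin{enumerate}
\item The standard state spaces of the isotropic, diagonal Bianchi and Kantowski--Sachs models embed into the corresponding symmetric sectors of standard LQG, and all holonomies are intertwined (theorems \ref{projthm} and \ref{embthm}). For the flat isotropic model one recovers the embedding of \cite{engle2013}.
\item The averaged fluxes are intertwined exactly with the reduced momenta (theorem \ref{fluxthm}). This adds to \cite{engle2013} even in the flat isotropic case.
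\item The embedding is unique in the isotropic models (theorem \ref{isothm}). For Bianchi I, a part of the residual diffeomorphism group selects exactly one embedding, and covariance under the whole group is impossible (theorems \ref{classthm} and \ref{nogothm}).
\end{enumerate}
As in \cite{engle2013}, the results are kinematical, no graph is fixed, and the state spaces of the two theories are left unchanged.

Section \ref{structsect} fixes the two frameworks. Section \ref{asysect} explains why a new construction is needed and derives the asymptotic formula on which it is based. The embedding is defined in section \ref{embsect}, fluxes are treated in section \ref{fluxsect}, and uniqueness in section \ref{uniqsect}. We end with a discussion of what remains open.

\section{LQG and LQC structures}
\label{structsect}

\mypara{Loop quantum gravity}

Let $M$ be a real analytic three-manifold and $\scrA$ the space of smooth connections $A = A^i\tau_i$ on $M \times \SU(2)$, where $\tau_i = -\frac{i}{2}\sigma_i$. On $\su(2)$ we use the inner product $Y\cdot Y' = -2\tr(YY')$, so that the $\tau_i$ are orthonormal and the commutator is the cross product. For a unit vector $n\in\su(2)$,
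\begin{equation}
\label{expn}
e^{-\phi n} = \cos\tfrac{\phi}{2}\,\ident - 2\sin\tfrac{\phi}{2}\, n
= e^{i\phi/2}\,\Pi_n + e^{-i\phi/2}(\ident-\Pi_n),
\qquad \Pi_n := \tfrac12\ident + i n ,
\end{equation}
where $\Pi_n$ is a projector of rank one. The densitized triad is $\tilde E^a_i$. Units are such that $8\pi G\hbar\beta=1$, with $\beta$ the Barbero--Immirzi parameter.

An \textit{edge} is an embedded analytic curve $\ell:[0,1]\to M$, and $\ell_t$ denotes its restriction to $[0,t]$. The holonomy $h(t) = A(\ell_t)$ solves $\dot h = -A(\dot\ell)h$, $h(0)=\ident$. We write $\Cyl$ for the algebra of polynomials in the matrix elements of holonomies along edges. It is closed under complex conjugation, contains the holonomies along all piecewise analytic paths, and is the span of the generalized spin network functions. Distributional states are elements $(\Psi|$ of the algebraic dual $\Cyl^*$, on which operators act by $(\hat O^*\Psi|\Phi\rangle = (\Psi|\hat O\Phi\rangle$. Each $F\in\Cyl$ defines a multiplication operator $\hat F$. Linear maps on $\Cyl$ are applied to matrices entry by entry.

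The flux through an oriented analytic surface $S$, smeared with an $\su(2)$-valued function $f$, is quantized as $\hat E(S,f) = -iX_{S,f}$, where $X_{S,f}$ is a derivation of $\Cyl$ \cite{al}. If $\ell$ meets $S$ within the support of $f$ only transversally and away from its end points, then
\begin{equation}
\label{fluxact}
X_{S,f}\,A(\ell) = -\sum_{t:\ \ell(t)\in S} \epsilon_t\, A(\ell)\,A(\ell_t)^{-1} f(\ell(t))\, A(\ell_t),
\end{equation}
where $\epsilon_t=\pm1$ is the sign of the crossing. No other case will be needed.

\mypara{Loop quantum cosmology}

In each model considered here, the symmetric connections form an affine space $\scrA_S\subset\scrA$, parameterized by
\begin{equation}
r:\R^d\to\scrA_S,\qquad r(c) = A_0+\omega(c),\qquad \omega(c) := \sum_{I=1}^d c_I\,\omega^I ,
\end{equation}
with fixed $\su(2)$-valued one-forms $\omega^I$. The space $\Cyl_S$ of test states consists of the trigonometric polynomials, that is, the finite linear combinations of the functions $e^{i\nu\cdot c}$, $\nu\in\R^d$. These functions form an orthonormal basis of the Hilbert space $\Hil_S$. The momentum conjugate to $c_I$ is the integral $p^I$ of $(\omega^I)^i_a\tilde E^a_i$ over the fiducial cell, and $\hat p^I = -i\,\partial/\partial c_I$. Up to constant factors these are the usual triad operators.

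Distributional states are elements $(\psi|$ of $\Cyl_S^*$. We call $\psi$ \textit{countably supported} if $(\psi|e^{i\nu\cdot c}\rangle\neq0$ for only countably many $\nu$. This includes the dual of every vector in $\Hil_S$, and every non-normalizable state supported on a countable superselection sector.

We call $u\in\R^d$ \textit{regular} if
\begin{enumerate}
\item[(R1)] $e:=\omega(u)$ is a cotriad, that is, it maps each tangent space bijectively onto $\su(2)$;
\item[(R2)] the functions $q^I(v) := e(v)\cdot\omega^I(v)$, $I=1,\dots,d$, on $TM$ are linearly independent.
\end{enumerate}
The existence of a regular $u$ is all that our construction requires of a model. It holds in the following cases.

\textit{Isotropic models, $k=0,\pm1$} \cite{abl, apsv, szulc}. Here $d=1$, $\omega^1$ is a cotriad of an analytic metric of constant curvature, and $A_0$ is its spin connection. Every $u\neq0$ is regular.

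\textit{Diagonal Bianchi models}, such as types I, II and IX \cite{awI, awII, weIX}. Here $d=3$, $A_0=0$ and $\omega^I=\vartheta^I\tau_I$ (no sum), with $\vartheta^I$ an invariant coframe. Since $q^I = u_I(\vartheta^I)^2$, a vector $u$ is regular exactly when $u_1u_2u_3\neq0$. For Bianchi I we take $M=\R^3$ and $\vartheta^I=\dif x^I$, with the unit cube as fiducial cell.

\textit{The Kantowski--Sachs model} \cite{ab}. Here $d=2$ and $M=\R\times S^2$. Take a cotriad of the product metric, let $A_0$ be its spin connection, and let $\omega^1,\omega^2$ be its compositions with the projections onto the tangent spaces of the two factors. Then $u$ is regular exactly when $u_1u_2\neq0$.

We will repeatedly use the following standard fact.

\begin{lemma}
\label{aplemma}
A trigonometric polynomial $f$ in one variable satisfies $\sup|f| = \limsup_{\lambda\to\infty}|f(\lambda)|$. In particular, it vanishes if it tends to zero.
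\end{lemma}
\begin{proof}
By Dirichlet's approximation theorem there are $\lambda_j\to\infty$ with $e^{i\nu\lambda_j}\to1$ for each of the finitely many frequencies $\nu$ of $f$. Then $f(\lambda+\lambda_j)\to f(\lambda)$ for every $\lambda$.
\end{proof}

\section{Holonomies of large connections}
\label{asysect}

\mypara{Failure of the isotropic decomposition}

In Bianchi I, let $\Delta(t) = t(1,1,1)$ be the diagonal of the cell, and write $c\cdot\tau=\sum_Ic_I\tau_I$. Then $r(c)(\Delta) = e^{-c\cdot\tau}$. By (\ref{expn}), the average of $e^{-i\nu\cdot c}\,r(c)(\Delta)$ over the ball $|c|\le R$ is
\begin{displaymath}
\frac{3}{4\pi R^3}\int_{S^2}\dif w\int_0^R \varrho^2\, e^{-i\varrho\,\nu\cdot w}
\left(e^{i\varrho/2}\,\Pi_{w\cdot\tau}+e^{-i\varrho/2}(\ident-\Pi_{w\cdot\tau})\right)\dif\varrho .
\end{displaymath}
The inner integral is $O(R^2)$ unless $w$ lies in the null set $\nu\cdot w=\pm\frac12$. By dominated convergence the average tends to zero, for every $\nu$. If $r(c)(\Delta)$ were an almost periodic function plus a function vanishing at infinity, its almost periodic part would therefore be zero, which is impossible for a unitary matrix. For the same reason, defining the reduced operator by matrix elements in the Bohr mean, which reproduces the definition of \cite{engle2013} in the isotropic case, gives zero here.

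\mypara{Asymptotics along a cotriad}

Let $\ell$ be an edge and $e$ a smooth cotriad. Define
\begin{displaymath}
\rho(t) := |e(\dot\ell(t))|>0,\qquad n(t) := e(\dot\ell(t))/\rho(t),\qquad n_0:=n(0),\qquad s(t):=\int_0^t\rho\,\dif t' .
\end{displaymath}
Thus $n$ is the unit tangent and $s$ the arc length in the metric of $e$. Let $g(t)\in\SU(2)$ solve
\begin{equation}
\label{gdef}
\dot g = [n,\dot n]\,g,\qquad g(0)=\ident .
\end{equation}
Since $[[n,\dot n],n]=\dot n$, the curves $n$ and $gn_0g^{-1}$ solve the same linear initial value problem, and so $gn_0g^{-1}=n$.

The next lemma is the adiabatic theorem \cite{kato} for spin one half, and $g$ carries the Berry phase \cite{berry}. For $A=0$ and a constant cotriad it gives the leading asymptotics found in \cite{fleischhack, bk}. We include a proof because we need the dependence on $A$ and the uniformity in $e$.

\begin{lemma}
\label{adlemma}
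For each $A\in\scrA$ there is a constant $K$ such that, for all real $\lambda\neq0$,
\begin{equation}
\label{adiabatic}
\left\|(A+\lambda e)(\ell) - g(1)\exp\left(-n_0\int_0^1 n\cdot(A+\lambda e)(\dot\ell)\,\dif t\right)\right\|\le\frac{K}{|\lambda|} .
\end{equation}
For fixed $A$ and $\ell$, one $K$ serves for all $e$ in a compact set of cotriads lying in a finite dimensional space of one-forms.
\end{lemma}
\begin{proof}
Put $B(t) := A(\dot\ell(t))$ and $\phi(t):=\int_0^t n\cdot B\,\dif t'$, and define $y(t)\in\SU(2)$ by
\begin{displaymath}
(A+\lambda e)(\ell_t) = g(t)\,e^{-(\lambda s(t)+\phi(t))n_0}\,y(t).
\end{displaymath}
Let $J:=[n_0,\,\cdot\,]$. It acts on the plane $n_0^\perp\subset\su(2)$ as a rotation by a right angle. Substituting in the holonomy equation gives $y(0)=\ident$ and
\begin{displaymath}
\dot y = -\left(e^{\lambda sJ}W\right)y,\qquad
W := e^{\phi J}\left(g^{-1}\big(B-(n\cdot B)n+[n,\dot n]\big)g\right).
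\end{displaymath}
The function $W$ is smooth, independent of $\lambda$, and takes values in $n_0^\perp$. Let $Z(t):=\int_0^te^{\lambda sJ}W\,\dif t'$. On $n_0^\perp$ one has $e^{\lambda sJ} = -(\lambda\rho)^{-1}J\frac{\dif}{\dif t}e^{\lambda sJ}$, so an integration by parts gives
\begin{displaymath}
\sup|Z|\le\frac{1}{|\lambda|}\left(2\sup\frac{|W|}{\rho}+\int_0^1\left|\frac{\dif}{\dif t}\frac{W}{\rho}\right|\dif t\right).
\end{displaymath}
A second integration by parts gives
\begin{displaymath}
y(1)-\ident = -\int_0^1\dot Zy\,\dif t = -Z(1)y(1)+\int_0^1Z\dot y\,\dif t ,
\end{displaymath}
whence $\|y(1)-\ident\|\le\big(1+\int_0^1|W|\,\dif t\big)\sup|Z|$. The left side of (\ref{adiabatic}) equals $\|y(1)-\ident\|$. The constant obtained depends continuously on $e$ within a finite dimensional space, which proves the last claim.
\end{proof}

The connection $A$ enters the asymptotic form (\ref{adiabatic}) through a single \textit{linear} functional. This is the property on which the embedding is built.

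\section{Embedding of homogeneous LQC into standard LQG}
\label{embsect}

Fix a model and a regular $u$, and put $e=\omega(u)$. For an edge $\ell$ define
\begin{displaymath}
\theta_\ell := \int_0^1 n\cdot A_0(\dot\ell)\,\dif t,\qquad
\mu_\ell^I := \int_0^1 n\cdot\omega^I(\dot\ell)\,\dif t = \int_0^1\frac{q^I(\dot\ell)}{|e(\dot\ell)|}\,\dif t,
\end{displaymath}
and, with $g_\ell:=g(1)$,
\begin{equation}
\label{Hdef}
H_\ell(c) := g_\ell\,\exp\big(-(\theta_\ell+\mu_\ell\cdot c)\,n_0\big)\in\SU(2).
\end{equation}
These quantities do not depend on the parameterization of $\ell$. By (\ref{expn}), the entries of $H_\ell$ lie in $\Cyl_S$ and have frequencies $\pm\mu_\ell/2$. Note that $u\cdot\mu_\ell$ is the length of $\ell$ in the metric of $e$.

\mypara{The projection}

\begin{theorem}
\label{projthm}
For each $\Phi\in\Cyl$ there is exactly one $P_u\Phi\in\Cyl_S$ such that
\begin{equation}
\label{Pdef}
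\lim_{|\lambda|\to\infty}\big[\Phi(r(c+\lambda u))-(P_u\Phi)(c+\lambda u)\big]=0\qquad\text{for all }c\in\R^d .
\end{equation}
The map $P=P_u:\Cyl\to\Cyl_S$ is onto, sends $A(\ell)$ to $H_\ell$, and has the following properties.
\begin{enumerate}
\item[(i)] $P$ is a unital $*$-homomorphism.
\item[(ii)] $\sup|P\Phi|\le\sup|r^*\Phi|$ for all $\Phi\in\Cyl$.
\item[(iii)] $P\Phi=r^*\Phi$ whenever $r^*\Phi\in\Cyl_S$.
\end{enumerate}
\end{theorem}
\begin{proof}
\textit{Uniqueness:} The difference of two solutions of (\ref{Pdef}) is a trigonometric polynomial which tends to zero along each line $c+\R u$. By lemma \ref{aplemma} it vanishes on each of these lines, and so everywhere.

\textit{Existence:} Lemma \ref{adlemma} with $A=r(c)$ states that $r(c+\lambda u)(\ell)-H_\ell(c+\lambda u)\to0$. Write $\Phi=Q(A(\ell^1),\dots,A(\ell^m))$ with $Q$ a polynomial. Since $Q$ is uniformly continuous on $\SU(2)^m$, the function $Q(H_{\ell^1},\dots,H_{\ell^m})\in\Cyl_S$ satisfies (\ref{Pdef}). By uniqueness, it does not depend on how $\Phi$ was written.

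\textit{Properties:} All functions involved are bounded, so (\ref{Pdef}) is preserved by linear combinations, products and conjugation. Uniqueness then gives (i), and it gives (iii) directly. By lemma \ref{aplemma} and (\ref{Pdef}),
\begin{displaymath}
|(P_u\Phi)(c)|\le\limsup_{\lambda\to\infty}|(P_u\Phi)(c+\lambda u)|=\limsup_{\lambda\to\infty}|\Phi(r(c+\lambda u))| ,
\end{displaymath}
which gives (ii).

\textit{Onto:} By (\ref{expn}), $P_u\tr(\Pi_{n_0}g_\ell^{-1}A(\ell))=e^{i\theta_\ell/2}e^{i\mu_\ell\cdot c/2}$. By (i), the image thus contains $e^{i\mu\cdot c/2}$ for every $\mu$ in the additive group $\mathcal G$ generated by the $\mu_\ell$. By (R2) there are tangent vectors $v_1,\dots,v_d$ for which the matrix $q^I(v_m)$ is invertible. Choose edges $\ell^m$ with initial velocities $v_m$. The map
\begin{displaymath}
(t_1,\dots,t_d)\mapsto\sum_{m=1}^d\mu_{\ell^m_{t_m}}\in\mathcal G
\end{displaymath}
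has Jacobian matrix $q^I(\dot\ell^m(t_m))/|e(\dot\ell^m(t_m))|$, which is invertible for small positive $t_m$. By the inverse function theorem $\mathcal G$ contains an open set, and therefore $\mathcal G=\R^d$.
\end{proof}

Two further properties can be read off from (\ref{Pdef}). First, $P_u$ depends only on the line $\R u$. Second, let $\alpha:\scrA\to\scrA$ be the action of an analytic diffeomorphism combined with a gauge transformation, and suppose that $\alpha(r(c))=r(Lc)$ for a linear map $L$. If $u$ and $Lu$ are regular, then
\begin{equation}
\label{transf}
P_u(\Phi\circ\alpha) = (P_{Lu}\Phi)\circ L ,
\end{equation}
because the right side satisfies the condition which defines the left side.

\mypara{Definition of the embedding}

Define $\iota_u:\Cyl_S^*\to\Cyl^*$ by
\begin{equation}
(\iota_u\psi|\Phi\rangle := (\psi|P_u\Phi\rangle .
\end{equation}
For $F\in\Cyl$, let $\hat F_S$ be multiplication by $P_uF$ on $\Cyl_S$. By (iii), this is the usual operator of LQC whenever the restriction of $F$ to $\scrA_S$ lies in $\Cyl_S$. By (i), the operators assigned to holonomies are $\SU(2)$-valued and respect composition and reversal of paths. For example, in Bianchi I with $u=(1,1,1)$, the straight segment with displacement $v$ is assigned
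\begin{equation}
\label{straight}
H(c) = \exp\left(-\frac{\sum_I c_I(v^I)^2}{|v|^2}\;v\cdot\tau\right).
\end{equation}

\mypara{Intertwining and symmetry}

\begin{theorem}
\label{embthm}
The map $\iota_u$ is injective, and $\hat F^*\circ\iota_u=\iota_u\circ\hat F_S^*$ for all $F\in\Cyl$. If $F$ vanishes on $\scrA_S$, then $\hat F^*\Psi=0$ for every $\Psi$ in the image of $\iota_u$.
\end{theorem}
\begin{proof}
$\iota_u$ is injective because $P_u$ is onto. By (i),
\begin{displaymath}
(\hat F^*\iota_u\psi|\Phi\rangle=(\psi|(P_uF)(P_u\Phi)\rangle=(\iota_u\hat F_S^*\psi|\Phi\rangle .
\end{displaymath}
If $r^*F=0$, then $P_uF=0$ by (ii).
\end{proof}

Taking for $F$ the entries of $(\alpha A)(\ell)-A(\ell)$, with $\alpha$ in the symmetry group of the model, gives the operator equations by which symmetry is defined in \cite{engle2007, engle2013}. If $\psi$ is the dual of a vector in $\Hil_S$, then (ii) also gives $|(\iota_u\psi|\Phi\rangle|\le\|\psi\|\sup|r^*\Phi|$. Thus $\iota_u\psi$ is a finite measure on the space of generalized connections, supported in the closure of $\scrA_S$, as envisaged in \cite{bkastrup}.

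In the flat isotropic model, (\ref{Pdef}) says that $P_u\Phi$ is the almost periodic summand of $r^*\Phi$ in Fleischhack's decomposition. There $\iota_u$ is the embedding of \cite{engle2013}. Likewise, restricting the Bianchi I function $P_{(1,1,1)}\Phi$ to $c_1=c_2=c_3$ gives the isotropic projection.

\mypara{b-embeddings}

The passage to `b' embeddings in \cite{engle2007, engle2013} is algebraic and applies here as well. Let $\hat C$ and $\hat C_S$ be complexifiers such that $e^{\pm\hat C}$ preserve $\Cyl$ and $e^{\pm\hat C_S}$ preserve $\Cyl_S$. Then $P^b_u:=e^{\hat C_S}P_ue^{-\hat C}$ is onto, and (i) gives
\begin{displaymath}
P^b_u\circ\big(e^{\hat C}\hat Fe^{-\hat C}\big)=\big(e^{\hat C_S}\hat F_Se^{-\hat C_S}\big)\circ P^b_u .
\end{displaymath}
Hence theorem \ref{embthm} holds for the adjoint of $P^b_u$, with the complexified operators in place of $\hat F$ and $\hat F_S$.

\section{Fluxes}
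\label{fluxsect}

\mypara{Definition of the averaged flux}

A single flux does not in general preserve the image of $\iota_u$. In a flat model, let $\ell$ cross $S$ once, at a point where $f\neq0$, and let $\ell'$ be a translate of $\ell$ which misses $S$. Then $P_u$ annihilates $A(\ell)-A(\ell')$, but by (\ref{fluxact}) it does not annihilate $X_{S,f}(A(\ell)-A(\ell'))$. Following the idea of \cite{bojreview, bojinhom}, we therefore average over the position of the surface.

A \textit{slicing} of a smooth $\su(2)$-valued one-form $a$ is a locally finite decomposition $a=\sum_kf_k\,\dif\zeta_k$. Here $\zeta_k$ is an analytic function without critical points on an open subset of $M$, and $f_k$ is a smooth $\su(2)$-valued function on $M$ with support in that subset. Slicings exist, by a partition of unity subordinate to analytic charts. Let $S_{k,x}$ be the level surface $\zeta_k=x$, with crossings counted as positive when $\zeta_k$ increases. Classically,
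\begin{displaymath}
E[a]:=\int_M a^i_b\,\tilde E^b_i=\sum_k\int_\R E(S_{k,x},f_k)\,\dif x .
\end{displaymath}
Accordingly, for $\Psi\in\Cyl^*$ we define
\begin{equation}
\label{avflux}
(\hat E[a]^*\Psi|\Phi\rangle:=\sum_k\int_\R(\Psi|\hat E(S_{k,x},f_k)\Phi\rangle\,\dif x ,
\end{equation}
provided the integrands are Lebesgue integrable for all $\Phi\in\Cyl$. This definition involves only the usual flux operators, and makes no reference to $u$. Only surfaces meeting the graph of $\Phi$ contribute. So the sum is finite, and for non-compact $M$ the result is the same as for any cell containing the graph. In Bianchi I one may use the slicing $\omega^I=\tau_I\,\dif x^I$, and $\hat E[\omega^I]$ is then the $I$th component of the flux through the plane $x^I=x$, integrated over $x$.

The following lemma turns the integral over surfaces into an integral along an edge. It is stated for a general homomorphism because it will be used again in section \ref{uniqsect}.

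\begin{lemma}
\label{slicelemma}
Let $P:\Cyl\to\Cyl_S$ be a unital $*$-homomorphism, $\psi\in\Cyl_S^*$, $N$ a constant $2\times2$ matrix, $\ell$ an edge, and $U_t:=PA(\ell_t)$. Suppose there are linear maps $b_t:\su(2)\to\C$, continuous in $t$, such that
\begin{displaymath}
(\psi|\tr(N\,U_1U_t^{-1}YU_t)\rangle=b_t(Y)
\end{displaymath}
for all $Y\in\su(2)$ and all $t$ outside a countable set. Then, for every slicing of $a$, the following integrals exist and
\begin{displaymath}
\sum_k\int_\R(\psi|PX_{S_{k,x},f_k}\tr(NA(\ell))\rangle\,\dif x=-\int_0^1b_t(a(\dot\ell))\,\dif t .
\end{displaymath}
\end{lemma}
\begin{proof}
Fix $k$ and let $\eta:=\zeta_k\circ\ell$, where defined. Remove from $\R$ the critical values of $\eta$, its values at the end points, and its values on the exceptional countable set. By Sard's theorem this removes a null set. For the remaining $x$, (\ref{fluxact}) applies, and the integrand equals
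\begin{displaymath}
-\sum_{t:\ \eta(t)=x}\operatorname{sgn}\dot\eta(t)\;b_t\big(f_k(\ell(t))\big).
\end{displaymath}
By the change of variables formula with multiplicities, this function of $x$ is integrable, with integral $-\int b_t(f_k(\ell(t)))\,\dot\eta(t)\,\dif t$. Summing over $k$ gives the claim.
\end{proof}

\mypara{Intertwining}

\begin{theorem}
\label{fluxthm}
Let $\psi\in\Cyl_S^*$ be countably supported. Then $\hat E[\omega^I]^*\iota_u\psi$ is defined for every slicing of $\omega^I$, and
\begin{equation}
\label{fluxinter}
\hat E[\omega^I]^*\,\iota_u\psi=\iota_u\,(\hat p^I)^*\psi,\qquad I=1,\dots,d .
\end{equation}
\end{theorem}
\begin{proof}
Write $\partial^I=\partial/\partial c_I$. We must show that, for all $\Phi\in\Cyl$,
\begin{equation}
\label{toshow}
\sum_k\int_\R(\psi|P_uX_{S_{k,x},f_k}\Phi\rangle\,\dif x=(\psi|\partial^IP_u\Phi\rangle .
\end{equation}
The maps $X_{S,f}$ and $\partial^I$ are derivations and $P_u$ is multiplicative. Moreover, for any $\chi\in\Cyl_S$ the functional $(\psi|\chi\,\cdot\,\rangle$ is again countably supported. Hence the $\Phi$ which satisfy (\ref{toshow}) for all countably supported $\psi$ form a unital subalgebra, and it suffices to treat $\Phi=\tr(NA(\ell))$.

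For $Y\in\su(2)$, equation (\ref{Hdef}) gives
\begin{displaymath}
H_{\ell_t}^{-1}YH_{\ell_t}=e^{(\theta_{\ell_t}+\mu_{\ell_t}\cdot c)J}\big(g(t)^{-1}Yg(t)\big)
=(n(t)\cdot Y)\,n_0+e^{i\mu_{\ell_t}\cdot c}\,Y_++e^{-i\mu_{\ell_t}\cdot c}\,Y_- ,
\end{displaymath}
where the matrices $Y_\pm$ do not depend on $c$. After multiplication by $H_\ell$, the last two terms contain only the four frequencies $\pm\frac12\mu_\ell\pm\mu_{\ell_t}$. Now $u\cdot\mu_{\ell_t}=s(t)$ is strictly increasing, so each of these frequencies is an injective function of $t$. For all $t$ outside a countable set, none of them lies in the support of $\psi$. Lemma \ref{slicelemma} therefore applies, with
\begin{displaymath}
b_t(Y)=(n(t)\cdot Y)\,(\psi|\tr(NH_\ell\, n_0)\rangle .
\end{displaymath}
It shows that the left side of (\ref{toshow}) is $-\mu_\ell^I\,(\psi|\tr(NH_\ell\,n_0)\rangle$. This equals the right side, since $\partial^IH_\ell=-\mu^I_\ell H_\ell\,n_0$.
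\end{proof}

The countably supported states are preserved by all $\hat F_S^*$ and $(\hat p^I)^*$. Theorems \ref{embthm} and \ref{fluxthm} thus show that their image is invariant under the whole algebra generated by holonomies and the averaged fluxes $\hat E[\omega^I]$, and that every element of this algebra, in any operator ordering, acts there as its counterpart in LQC. No large spin limit is involved. The components of the flux transverse to an edge drop out because of the discreteness of the Bohr representation.

\section{Uniqueness}
\label{uniqsect}

We now ask how far these embeddings are determined by their properties. Call a map $P:\Cyl\to\Cyl_S$ \textit{admissible} if it satisfies (i)--(iii) of theorem \ref{projthm}. In terms of the adjoint map $\iota=P^*$, (i) says that cylindrical functions are intertwined with multiplication operators, consistently with complex conjugation, and fixes the normalization. Condition (ii) expresses support on the closure of the symmetric connections, and (iii) expresses agreement with the configuration operators that LQC already has.

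In the two cases treated below one has $\Cyl_S\subset r^*\Cyl$. In the isotropic models this is because a geodesic edge of length $s$ has holonomy $A_0(\ell)e^{-csn_0}$, where $s$ and $n_0$ refer to $u=1$. In Bianchi I it is because a segment of length $s$ along the $I$th axis has holonomy $e^{-sc_I\tau_I}$. By (iii), every admissible $P$ is then onto, and $P^*$ is an embedding.

\begin{lemma}
\label{netlemma}
Suppose $\Cyl_S\subset r^*\Cyl$, let $P$ be admissible, and let $c\in\R^d$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] $(P\Phi)(c)=\Phi(r(c))$ for all $\Phi\in\Cyl$.
\item[(b)] There is a net $c^{(j)}$ in $\R^d$ with $|c^{(j)}|\to\infty$ such that $(P\Phi)(c)=\lim_j\Phi(r(c^{(j)}))$ for all $\Phi\in\Cyl$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given finitely many $\Phi_m\in\Cyl$, put $F:=\sum_m|\Phi_m-(P\Phi_m)(c)|^2$ and $\kappa:=\sup r^*F$. By (i), $(PF)(c)=0$. Applying (ii) to $\kappa-F$ gives $\kappa\le\kappa-\inf r^*F$, so $\inf r^*F=0$. Thus the numbers $(P\Phi_m)(c)$ can be simultaneously approximated by the values of the $r^*\Phi_m$ at one point. This yields a net $c^{(j)}$, indexed by finite subsets of $\Cyl$ and tolerances, with $\Phi(r(c^{(j)}))\to(P\Phi)(c)$ for all $\Phi$.

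If the net has no convergent subnet, (b) holds. If a subnet converges to $c'$, then $(P\Phi)(c)=\Phi(r(c'))$ for all $\Phi$. Taking $\Phi$ with $r^*\Phi$ an exponential and using (iii) gives $e^{i\nu\cdot c}=e^{i\nu\cdot c'}$ for all $\nu$. So $c'=c$, and (a) holds.
\end{proof}

\mypara{The isotropic models}

\begin{theorem}
\label{isothm}
For $k=0,\pm1$, the only admissible map is $P_1$.
\end{theorem}
\begin{proof}
Let $P$ be admissible and $\Phi\in\Cyl$. Choose $\Phi'\in\Cyl$ with $r^*\Phi'=P_1\Phi$, and put $F:=\Phi-\Phi'$. By (\ref{Pdef}), $r^*F$ vanishes at infinity. By lemma \ref{netlemma}, each value $(PF)(c)$ is either $F(r(c))$ or zero. So $PF$ vanishes at infinity, and $PF=0$ by lemma \ref{aplemma}. Hence $P\Phi=P\Phi'=P_1\Phi$ by (iii).
\end{proof}

In particular, the curved holonomy operators of \cite{engle2013} are fixed by (i)--(iii), with no assumption about an inner product on Fleischhack's state space.

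\mypara{Bianchi I}

With several connection components there is a choice of direction, and it is natural to try to fix it by covariance. Covariance and intertwining were used in this way in \cite{behm2021} to single out an embedding of the isotropic model into Bianchi I.

If $\alpha(r(c))=r(Lc)$ as in (\ref{transf}), we call $P$ \textit{covariant} under $\alpha$ if $P(\Phi\circ\alpha)=(P\Phi)\circ L$ for all $\Phi$. We use two kinds of residual diffeomorphisms. The \textit{dilations} are given by $(\alpha A)(\ell)=A(L\ell)$, with $L$ a positive diagonal matrix, and are \textit{uniform} if $L$ is a multiple of the identity. The \textit{cyclic permutation} is given by $(\alpha A)(\ell)=\gamma^{-1}A(R\ell)\gamma$, where $R$ is the rotation taking the $I$th axis to the $(I+1)$th, and $\gamma\in\SU(2)$ satisfies $\gamma\tau_I\gamma^{-1}=\tau_{I+1}$. In this case $(Lc)_I=c_{I+1}$, with indices modulo three.

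We say that $P$ \textit{intertwines the fluxes} if (\ref{toshow}) holds with $P$ in place of $P_u$, for the slicing by coordinate planes, whenever $\psi$ is the dual of an element of $\Cyl_S$. Every $P_u$ is admissible, intertwines the fluxes, and is covariant under uniform dilations by (\ref{transf}). The next theorem is a converse. Recall that $\Delta$ is the diagonal of the cell.

\begin{theorem}
\label{classthm}
In Bianchi I, let $P$ be admissible, intertwine the fluxes, and be covariant under uniform dilations. Then there are a unit vector $u$ and a vector $\xi\neq0$ such that
\begin{equation}
\label{diagform}
(PA(\Delta))(c)=\exp\big(-(\xi\cdot c)\,u\cdot\tau\big).
\end{equation}
If $u_1u_2u_3\neq0$, then $P=P_u$.
\end{theorem}
\begin{proof}
By (i), $PA(\ell)$ is $\SU(2)$-valued for every edge. By (ii), every polynomial relation between holonomies which holds on $\scrA_S$ also holds between their images under $P$.

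\textit{The diagonal:} Put $V:=PA(\Delta)$. By covariance, $(PA(t\Delta))(c)=V(tc)$ for $t>0$. On $\scrA_S$ one has $A((t+t')\Delta)=A(t\Delta)A(t'\Delta)$, and so $V((t+t')c)=V(tc)V(t'c)$. As $V$ is smooth, it follows that $V(c)=e^{-T(c)}$, where the linear map $T:\R^3\to\su(2)$ is minus the derivative of $V$ at the origin.

Suppose $T$ had rank two or more. Choose $c',c''$ with $T(c'),T(c'')$ orthonormal. Then
\begin{displaymath}
\tfrac12\tr V(c'+\lambda c'')-\cos\tfrac{\lambda}{2}=\cos\tfrac{\sqrt{1+\lambda^2}}{2}-\cos\tfrac{\lambda}{2}
\end{displaymath}
would be a nonzero trigonometric polynomial in $\lambda$ tending to zero, contrary to lemma \ref{aplemma}.

Suppose $T=0$. Take $\ell=\Delta$, $N=-2\tau_1$, $\Phi=\tr(NA(\Delta))$, $I=1$, and $\psi$ the dual of the constant function $1$. Lemma \ref{slicelemma} applies with $b_t(Y)=\tau_1\cdot Y$, so the left side of (\ref{toshow}) is $-1$, while the right side is zero. Thus $T$ has rank one, which is (\ref{diagform}).

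\textit{The direction at infinity:} Assume from now on that $u_1u_2u_3\neq0$. Let $c$ lie in the dense set on which $c\notin\R u$ and $\sin(\xi\cdot c/2)\neq0$. Alternative (a) of lemma \ref{netlemma}, applied to the edges $t\Delta$, would give $e^{-tc\cdot\tau}=e^{-t(\xi\cdot c)u\cdot\tau}$ for all $t>0$, and hence $c\in\R u$. So (b) holds. Applying it to the traceless part of $A(\Delta)$ gives
\begin{displaymath}
\sin\frac{|c^{(j)}|}{2}\;\frac{c^{(j)}}{|c^{(j)}|}\;\longrightarrow\;\sin\frac{\xi\cdot c}{2}\;u\neq0 .
\end{displaymath}
We can therefore write $c^{(j)}=\lambda_jw_j$, with $\lambda_j$ real, $|\lambda_j|\to\infty$ and $w_j\to u$.

\textit{General edges:} Let $\ell$ be any edge, and let $n$, $g$ and $\mu_\ell$ refer to the cotriad $\omega(u)$. Put $D_\ell:=g_\ell^{-1}PA(\ell)$. The $w_j$ eventually lie in a compact neighborhood of $u$ consisting of regular vectors. So we may apply lemma \ref{adlemma}, with $A=0$, $e=\omega(w_j)$ and a constant independent of $j$, to both $\ell$ and the dilated edge $2\ell$. These two edges have the same unit tangent and the same transport (\ref{gdef}), and the second is twice as long. Hence
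\begin{displaymath}
r(c^{(j)})(\ell)=g_jD_j+o(1),\qquad r(c^{(j)})(2\ell)=g_jD_j^2+o(1),
\end{displaymath}
where $g_j\to g_\ell$, and $D_j\in\SU(2)$ commutes with a unit vector which tends to $n_0$. Passing to the limit,
\begin{equation}
\label{Drel}
[D_\ell(c),n_0]=0,\qquad D_{2\ell}(c)=D_\ell(c)^2 .
\end{equation}
By continuity these relations hold for all $c\in\R^3$. Covariance gives $D_{2\ell}(c)=D_\ell(2c)$. Setting $c=0$ gives $D_\ell(0)=D_\ell(0)^2$, that is, $D_\ell(0)=\ident$.

\textit{The phase:} By (\ref{Drel}), $D_\ell=z\,\Pi_{n_0}+\bar z\,(\ident-\Pi_{n_0})$, where $z(0)=1$ and
\begin{displaymath}
z=P\tr(NA(\ell)),\qquad N:=\Pi_{n_0}g_\ell^{-1}.
\end{displaymath}
Let $U_t=PA(\ell_t)$. Relation (\ref{Drel}) for the edge $\ell_t$ shows that $U_tn_0U_t^{-1}=n(t)$. Since $NU_1=z\,\Pi_{n_0}$, we have for all $Y\in\su(2)$
\begin{displaymath}
\tr(NU_1U_t^{-1}YU_t)=z\,\tr(\Pi_{n(t)}Y)=-\tfrac{i}{2}\,(n(t)\cdot Y)\,z .
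\end{displaymath}
Lemma \ref{slicelemma} and (\ref{toshow}) now give $(\psi|\partial^Iz\rangle=\frac{i}{2}\mu^I_\ell\,(\psi|z\rangle$ for the dual $\psi$ of every element of $\Cyl_S$. So $\partial^Iz=\frac{i}{2}\mu_\ell^Iz$, and $z=e^{i\mu_\ell\cdot c/2}$. By (\ref{expn}) and (\ref{Hdef}), in which $\theta_\ell=0$, this means $PA(\ell)=H_\ell$. The homomorphisms $P$ and $P_u$ agree on generators and are therefore equal.
\end{proof}

\begin{theorem}
\label{nogothm}
In Bianchi I there is exactly one admissible map which intertwines the fluxes and is covariant under uniform dilations and the cyclic permutation, namely $P_{(1,1,1)}$. No admissible map which intertwines the fluxes is covariant under all dilations and the cyclic permutation.
\end{theorem}
\begin{proof}
$P_{(1,1,1)}$ has the stated properties, by theorems \ref{projthm} and \ref{fluxthm} and equation (\ref{transf}). Let $P$ be any map which has them, and let $T$ and $u$ be as in the preceding proof. Since $R\Delta=\Delta$, cyclic covariance gives $\gamma^{-1}T(c)\gamma=T(Lc)$. The range $\R\,u\cdot\tau$ of $T$ is thus invariant under conjugation by $\gamma$. This is a rotation of order three, whose only invariant line is its axis. So $u$ is proportional to $(1,1,1)$, and $P=P_{(1,1,1)}$ by theorem \ref{classthm}.

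It remains to see that $P=P_{(1,1,1)}$ is not covariant under $L=\mathrm{diag}(2,1,1)$. By (\ref{straight}), $(PA(L\Delta))(c)$ ranges over the one-parameter subgroup generated by $2\tau_1+\tau_2+\tau_3$, while $(PA(\Delta))(Lc)$ ranges over the one generated by $\tau_1+\tau_2+\tau_3$. These subgroups differ.
\end{proof}

\section{Discussion}

The embedding of standard LQC into LQG with piecewise analytic paths requires neither isotropy nor flatness. It exists for every finite dimensional affine family of connections which has a regular direction, and it is given by the explicit formula (\ref{Hdef}). It also reaches beyond configuration variables, since the triad operators of LQC are the averaged fluxes of LQG acting on its image.

The new feature of the anisotropic case is the direction $u$, which amounts to a fiducial metric up to scale. In Bianchi I the choice $u=(1,1,1)$ is the metric in which the fiducial cell is a cube. Theorem \ref{nogothm} shows that such a choice is not an artifact of our method: no admissible embedding which intertwines the fluxes is covariant under all residual diffeomorphisms. By (\ref{transf}), these diffeomorphisms instead permute the embeddings $\iota_u$ among themselves. We have not classified the maps in theorem \ref{classthm} for which a component of $u$ vanishes. None of them is cyclically covariant.

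Formula (\ref{Hdef}) provides an operator on $\Hil_S$ for the holonomy around any loop, including the loops in the Bianchi II and $k=-1$ models whose classical holonomies are not almost periodic. These operators should be used with care in regularizing curvature, because they reproduce the classical holonomy at large connection and not at small loop size. Already in the flat isotropic model, a circle of radius $\varepsilon$ has $g(1)=-\ident$ and is assigned $-e^{-2\pi\varepsilon c\,n_0}$, which tends to $-\ident$ as the circle shrinks. By theorem \ref{isothm}, no admissible embedding avoids this.

Finally, we have made no claim about the area and volume operators of the full theory, or about its Hamiltonian constraint. An embedding at the diffeomorphism invariant level, for which a framework is proposed in \cite{behm2017}, is also beyond the results proven here.

\end{document}
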